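\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,array}

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\isom{\simeq}
\def\eps{\varepsilon}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[lemm]{Question}

\begin{document}
\title[Periods of Fano fourfolds]{Periods of prime Fano fourfolds of degree 10 and index 2: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gushel--Mukai fourfolds, period maps, special fourfolds, Koszul complexes, triangular numbers.}
\subjclass{14C30, 14D07, 14J35, 14J45, 14M15}

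\begin{abstract}
Debarre, Iliev, and Manivel proved two theorems on the period map of complex prime Fano fourfolds of degree 10 and index 2: it is smooth with 4-dimensional fibers, and its image meets every Noether--Lefschetz divisor of discriminant at least 10, with one possible exception. We give short and independent proofs of both.

The first is reduced to a three-term complex of vector spaces, which treats ordinary and Gushel fourfolds together. For the second, we write down a smooth fourfold containing eight planes and a quadric surface. By Gauss's theorem on triangular numbers, its period point lies on all of these divisors at once, with no exception.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge-theoretic study of cubic fourfolds in \cite{has} depends on knowing that their period map is open and on knowing which Noether--Lefschetz divisors meet its image. For prime Fano fourfolds of degree 10 and index 2, now called Gushel--Mukai fourfolds, the corresponding facts are the two theorems of \cite{dim}. The local period map is a submersion (\cite{dim}, Theorem 4.4), and special fourfolds exist for every possible discriminant $d\ge10$ (\cite{dim}, Theorem 8.1). We reprove both, starting from Mukai's description of the fourfolds and from their Hodge numbers, which are recalled in \S\ref{setup}.

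The original proof of the first theorem has two cases. One is handled by Bott's theorem, the other by earlier computations on the quintic del Pezzo fourfold, and both need the number of moduli as an input. The period map was later described completely by means of double EPW sextics (\cite{dk2}, \cite{dk3}), which requires a much larger theory. In \S\ref{local}, we give a single argument that covers all fourfolds, uses only the Kodaira--Akizuki--Nakano vanishing theorem in place of these computations, and also yields the number of moduli and the absence of vector fields (Theorem \ref{thA}). The exact sequence (\ref{main}) is taken from \cite{dim}; what changes is the way its cohomology is found. Koszul complexes of affine tangent bundles were applied to period maps by Green (\cite{gre}), and the direct image computation in Lemma \ref{push} is an instance of Kempf's method (\cite{wey}, Chapter 5).

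The original proof of the second theorem goes through the surjectivity of the period map for K3 surfaces, projective models of K3 surfaces of degree 10, the automorphisms of the quintic del Pezzo threefold, the classification of extremal contractions of fourfolds, and a comparison of Hodge structures under a birational map. In \S\ref{special}, we replace all of this by one explicit linear system, Bertini's theorem, and a table of intersection numbers. We obtain more: one fourfold serves for all discriminants (Theorem \ref{thB}). This includes the divisor $\cD''_{18}$, which was only announced in \cite{dim} and for which examples have since been found by computer (\cite{sta}, Theorem 2.1).

The idea of proving such an existence theorem with a single variety is due to Yang and Yu. They showed, using planes and representations of integers by quaternary forms, that the Fermat cubic fourfold lies on all Hassett divisors (\cite{yy}, Theorem 1.2; see also \cite{gn}). We end in \S\ref{last} with a question suggested by their work.

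\section{The fourfolds and their periods}\label{setup}

\subsection{Mukai's description}
Let $V$ be a complex vector space of dimension 5, let $G:=G(2,V)\subset\P(\wedge^2V)$, and let $CG\subset\P(\C\oplus\wedge^2V)$ be the cone over $G$. By \cite{muk}, the prime Fano fourfolds of degree 10 and index 2 are the smooth 4-dimensional scheme-theoretic intersections
$$X=CG\cap\P(W)\cap Q,$$
where $W\subset\C\oplus\wedge^2V$ has dimension 9 and $Q$ is a quadric. As in \cite{dim}, we say that $X$ is of type $\cX_{10}$. It is of type $\cX^0_{10}$ if $\P(W)$ misses the vertex, and of Gushel type otherwise.

Since $X$ is smooth, it misses the vertex, and its three equations in $CG$ have independent differentials. In particular, $X$ maps to $G$, and the intersection $M:=CG\cap\P(W)$ is transverse, hence smooth of dimension 5, along $X$. We denote by $\cU\subset V\otimes\cO_X$ the pullback of the tautological rank-2 bundle. We have $\omega_X\isom\cO_X(-2)$, hence
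\begin{equation}\label{ident}
T_X(-2)\isom\Omega^3_X,\qquad(\wedge^2T_X)(-2)\isom\Omega^2_X.
\end{equation}
The non-zero Hodge numbers of $X$ are (\cite{im}, Lemma 4.1; \cite{dk2}, Proposition 3.1)
\begin{equation}\label{hodge}
h^{0,0}=h^{1,1}=h^{3,3}=h^{4,4}=1,\qquad h^{3,1}=h^{1,3}=1,\qquad h^{2,2}=22.
\end{equation}

Let $h$ be the hyperplane class. The image of $H^4(G,\Z)$ in $H^4(X,\Z)$ has the basis
$$u:=\sigma_{1,1}\vert_X=c_2(\cU),\qquad v:=(\sigma_2-\sigma_{1,1})\vert_X=h^2-2u,$$
with $u^2=v^2=2$ and $u\cdot v=0$. The total Chern class of $X$ is the pullback of $c(G)=1+5\sigma_1+(11\sigma_1^2+\sigma_{1,1})+\cdots$ divided by $(1+h)(1+2h)$, so that
\begin{equation}\label{chern}
c_1(X)=2h,\qquad c_2(X)=3h^2+u.
\end{equation}

\subsection{Period maps and special loci}\label{periods}
By (\ref{ident}) and the Kodaira--Akizuki--Nakano theorem, $H^q(X,T_X)=0$ for $q\ge2$, so the local deformation space $\Def(X)$ is smooth. By (\ref{chern}), the classes $u$ and $v$ remain of type $(2,2)$ on every deformation of $X$. If $\Lambda\subset H^4(X,\Z)$ is their orthogonal, a lattice of rank 22, the line $H^{3,1}$ therefore defines the {\em local period map}
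$$p:\Def(X)\to\cQ:=\{[z]\in\P(\Lambda\otimes\C)\mid z\cdot z=0\},$$
with values in a smooth quadric of dimension 20. The period space $\cD$ is the quotient of the open subset $z\cdot\bar z<0$ of $\cQ$ by the isometries of $H^4(X,\Z)$ that fix $u$ and $v$. It is an irreducible quasi-projective variety, and we write $\wp:\cX_{10}\to\cD$ for the period map from the moduli stack.

A point of $\cD$ is in the divisor $\cD_d$ when the corresponding lattice of integral $(2,2)$-classes has a primitive, positive definite, rank-3 sublattice $K$ of discriminant $d$ that contains $u$ and $v$. When $d\equiv2\pmod8$, it is in $\cD'_d$ if one can take $K\cdot u=\Z$, and in $\cD''_d$ if one can take $K\cdot v=\Z$. The $\cD_d$ with $d\equiv0\pmod4$ and the $\cD'_d$ and $\cD''_d$ with $d\equiv2\pmod8$ are exactly the irreducible Noether--Lefschetz divisors (\cite{dim}, \S6.1). This explains the notation, but plays no role in our proofs.

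\section{The differential of the period map}\label{local}

Let $X$ be any fourfold of type $\cX_{10}$. The affine tangent space to $CG$ at a point above $[U]\in G$ is $\C\oplus(U\wedge V)$, the kernel of the projection $\C\oplus\wedge^2V\to\wedge^2(V/U)$. Transversality therefore gives an exact sequence of vector bundles on $X$
\begin{equation}\label{aff}
0\to\cT\to W\otimes\cO_X\to\cN\to0,\qquad\cN:=\wedge^2(V/\cU),
\end{equation}
where $\cT$ is the affine tangent bundle of $M$ along $X$. It fits into the Euler sequence
\begin{equation}\label{euler}
0\to\cO_X(-1)\to\cT\to T_M(-1)\vert_X\to0.
\end{equation}
Everything will follow from the cohomology of $\wedge^2\cT$.

\subsection{A three-term complex}
Let $G':=G(3,V)\subset\P(\wedge^2V^\vee)$ be the variety of skew forms of rank 2, and set $A_m:=H^0(G',\cO_{G'}(m))$. Thus $A_1=\wedge^2V$, and $A_2=\Sym^2(\wedge^2V)/\wedge^4V$ has dimension 50. The inclusion of the Pl\"ucker quadrics $\wedge^4V$ is dual to the wedge product $\Sym^2(\wedge^2V^\vee)\to\wedge^4V^\vee$.

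\begin{lemm}\label{push}
For $m\ge0$, the bundle $\Sym^m\cN$ has no higher cohomology, and there is an exact sequence
$$0\to A_m\to H^0(X,\Sym^m\cN)\to A_{m-2}\to0$$
whose first map is induced by $\wedge^2V\otimes\cO_X\to\cN$.
\end{lemm}

\begin{proof}
Let $\cV$ be the tautological rank-3 bundle on $G'$ and consider the $\P^3$-bundle
$$\pi:Y:=\{(x,V_3)\mid x\in\P(\C\oplus\wedge^2V_3)\}\longrightarrow G'.$$
The first projection maps $Y$ to $CG$ and is a $\P^2$-bundle away from the vertex. The inverse image of $X$ is $Z:=\{(x,V_3)\in X\times G'\mid\cU_x\subset V_3\}$. This is the bundle of rank-1 quotients $\wedge^2(V/\cU_x)\to\wedge^2(V/V_3)$ of $\cN$, and its tautological line bundle is the pullback of $\cO_{G'}(1)$. Hence
$$H^q(X,\Sym^m\cN)=H^q(Z,\pi^*\cO_{G'}(m)\vert_Z).$$

Now $Z$ has codimension 3 in $Y$ and is cut out by equations of degrees $1,1,2$ in $x$. In the Koszul resolution
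$$0\to\cO_Y(-4)\to\cO_Y(-2)\oplus\cO_Y(-3)^2\to\cO_Y(-1)^2\oplus\cO_Y(-2)\to\cO_Y$$
of $\cO_Z$, the two middle terms have no cohomology on the fibers of $\pi$. The outer terms contribute only $\pi_*\cO_Y=\cO_{G'}$ and $R^3\pi_*\cO_Y(-4)\isom\det(\wedge^2\cV)\isom\cO_{G'}(-2)$. So $\cO_Z$ has no higher direct images, and there is an exact sequence
$$0\to\cO_{G'}\to\pi_*\cO_Z\to\cO_{G'}(-2)\to0.$$
Twist it by $\cO_{G'}(m)$. Since $\omega_{G'}\isom\cO_{G'}(-5)$, the lemma follows from Kodaira vanishing.
\end{proof}

Let $\overline W$ be the image of $W$ in $\wedge^2V$.

\begin{lemm}\label{mult}
The multiplication map $\overline W\otimes A_1\to A_2$ is surjective.
\end{lemm}

\begin{proof}
The space $L:=\overline W^\bot\subset\wedge^2V^\vee$ has dimension 1 or 2. It contains no form of rank 2. Indeed, if $V_3$ were the kernel of such a form, the three equations of $X$ would have a common zero $x$ on the 3-plane $\P(\C\oplus\wedge^2V_3)\subset CG$. The form would induce a non-zero linear form on $\cN_x$ vanishing on the image of $W$, contradicting (\ref{aff}).

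The cokernel of our map is dual to the kernel of the wedge product $\Sym^2L\to\wedge^4V^\vee$. Since binary forms factor, a non-zero element of this kernel is a product $\omega\omega'$, where $\omega,\omega'\in L$ have rank 4 and $\omega\wedge\omega'=0$. These forms are independent, because $\omega\wedge\omega\ne0$. Write $V^\vee=H\oplus\C\theta$ with $\omega\in\wedge^2H$, and $\omega'=\eta+\lambda\wedge\theta$ with $\eta\in\wedge^2H$ and $\lambda\in H$. Then $\omega\wedge\lambda=0$, so $\lambda=0$ since $\omega$ has rank 4. The line $\P(L)$ therefore lies in $\P(\wedge^2H)$, where it meets the quadric of forms of rank 2. This is a contradiction.
\end{proof}

\begin{prop}\label{wedge}
We have $h^1(X,\wedge^2\cT)=4$ and $h^2(X,\wedge^2\cT)=1$, and the other cohomology groups of $\wedge^2\cT$ vanish.
\end{prop}

\begin{proof}
The sequence (\ref{aff}) induces a resolution
$$0\to\wedge^2\cT\to\wedge^2W\otimes\cO_X\to W\otimes\cN\to\Sym^2\cN\to0.$$
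By Lemma \ref{push}, the cohomology of $\wedge^2\cT$ is that of the complex
$$\wedge^2W\stackrel{\alpha}{\longrightarrow}W\otimes\wedge^2V\stackrel{\beta}{\longrightarrow}H^0(X,\Sym^2\cN),$$
whose terms have dimensions 36, 90, and 51. The map $\alpha$ sends $w\wedge w'$ to $w\otimes\overline{w'}-w'\otimes\overline w$. Its kernel is the exterior square of the kernel of $W\to\overline W$; the latter has dimension at most 1, so $\alpha$ is injective. By Lemma \ref{mult}, the image of $\beta$ is the hyperplane $A_2$. The middle cohomology thus has dimension $90-36-50=4$.
\end{proof}

\subsection{Submersivity}
We now recover \cite{dim}, Theorem 4.4, together with the cohomology of $T_X$ (\cite{dim}, Proposition 4.1).

\begin{theo}\label{thA}
Let $X$ be any fourfold of type $\cX_{10}$. Then $H^0(X,T_X)=0$, the space $\Def(X)$ is smooth of dimension $24$, and $p:\Def(X)\to\cQ$ is a submersion. In particular, $\wp$ is dominant and, as a map of stacks, has smooth $4$-dimensional fibers.
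\end{theo}

\begin{proof}
Set $\cF:=T_M(-2)\vert_X$ and $\cE:=(\wedge^2T_M)(-2)\vert_X$. The exterior square of (\ref{euler}) is
\begin{equation}\label{square}
0\to\cF\to\wedge^2\cT\to\cE\to0.
\end{equation}
Twist the normal sequence $0\to T_X\to T_M\vert_X\to\cO_X(2)\to0$ and its exterior square by $\cO_X(-2)$. By (\ref{ident}), we obtain
\begin{gather}
0\to\Omega^3_X\to\cF\to\cO_X\to0,\label{normal}\\
0\to\Omega^2_X\to\cE\to T_X\to0.\label{main}
\end{gather}
Let $\eps\in H^1(X,\Omega^3_X)$ be the class of (\ref{normal}). The coboundary $\delta:H^1(X,T_X)\to H^2(X,\Omega^2_X)$ of (\ref{main}) is, up to sign, the exterior product with $\eps\in H^1(X,T_X(-2))$. Under (\ref{ident}), this is the contraction with $\eps$.

By Proposition \ref{wedge} and (\ref{square}), $\cF$ has no non-zero sections. So $\eps\ne0$, and $\eps$ spans $H^{3,1}(X)$. By Griffiths' description of the differential of a period map as contraction with the Kodaira--Spencer class (\cite{voi}, Chapter 10), the differential of $p$ at $[X]$ has the same rank as $\delta$.

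Since $\eps\ne0$, it follows from (\ref{hodge}) and (\ref{normal}) that the only non-zero cohomology group of $\cF$ is $H^3(X,\cF)\isom\C$. Proposition \ref{wedge} and (\ref{square}) then give
$$h^0(X,\cE)=0,\qquad h^1(X,\cE)=4,\qquad h^2(X,\cE)=2.$$
Since $H^1(X,\Omega^2_X)$ and $H^2(X,T_X)$ vanish, (\ref{main}) gives $H^0(X,T_X)=0$ and an exact sequence
$$0\to\C^4\to H^1(X,T_X)\stackrel{\delta}{\longrightarrow}H^{2,2}(X)\to\C^2\to0.$$
Hence $\delta$ has rank $22-2=\dim(\cQ)$, and $h^1(X,T_X)=24$.
\end{proof}

\section{A fourfold with all discriminants}\label{special}

This section is independent of \S\ref{local}. Its aim is the following strengthening of \cite{dim}, Theorem 8.1.

\begin{theo}\label{thB}
There is a smooth fourfold $X$ of type $\cX^0_{10}$ whose period point lies on $\cD_d$ for every $d\ge12$ with $d\equiv0\pmod4$, and on both $\cD'_d$ and $\cD''_d$ for every $d\ge10$ with $d\equiv2\pmod8$.
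\end{theo}

\subsection{Eight planes and a quadric surface}
Choose a basis $(e_1,e_2,e_3,e_4,e_\infty)$ of $V$. Finite indices will be read modulo 4. Let $M\subset G$ be the hyperplane section $p_{13}=p_{24}$; it is smooth because the form $p_{13}-p_{24}$ has rank 4. In the coordinates
$$a_i:=p_{\infty i},\qquad b_i:=p_{i,i+1},\qquad c:=p_{13}=p_{24}$$
on $\P^8$, the Pl\"ucker equations of $M$ are
\begin{equation}\label{pluck}
b_1b_3-b_2b_4=c^2,\qquad a_{i-1}b_i+a_{i+1}b_{i-1}=\pm a_ic,
\end{equation}
where the signs will not matter. Consider the quadratic sections $X$ of $M$ with equations
\begin{equation}\label{system}
c\,\ell+\lambda a_1a_3+\mu a_2a_4+\sum_{i=1}^4a_i(s_ib_{i+1}+t_ib_{i+2})=0,
\end{equation}
where $\ell$ is a linear form and $\lambda,\mu,s_i,t_i\in\C$. At a base point of this linear system, $c$ vanishes, and the set of indices $i$ with $a_i\ne0$ is empty, a single index, or a pair of consecutive indices. The base locus is accordingly the union of the following nine surfaces, listed with the coordinates that do not vanish identically on them:
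$$\begin{array}{lcl}
\Sigma:=\{[x\wedge y]\mid x\in\langle e_1,e_3\rangle,\ y\in\langle e_2,e_4\rangle\}&\quad&(b_1,b_2,b_3,b_4),\\[3pt]
P_i:=\P(e_i\wedge\langle e_{i-1},e_\infty,e_{i+1}\rangle)&&(b_{i-1},a_i,b_i),\\[3pt]
R_i:=\P(\wedge^2\langle e_i,e_{i+1},e_\infty\rangle)&&(a_i,b_i,a_{i+1}).
\end{array}$$
The surface $\Sigma$ is a smooth quadric and the others are planes.

\begin{lemm}\label{smooth}
A general member $X$ of the system {\rm(\ref{system})} is smooth, hence of type $\cX^0_{10}$.
\end{lemm}

\begin{proof}
By Bertini's theorem, only base points need to be considered. Those at which all the $b_i$ vanish lie on the 3-plane $\P(e_\infty\wedge V)\subset M$. The equation of $X$ restricts there to the non-degenerate form $\lambda a_1a_3+\mu a_2a_4$, so $X$ is smooth at these points.

The four charts $b_i\ne0$ differ only by signs, so let us take $b_1=1$. This chart of $M$ is an affine space with coordinates $a_1,a_2,b_2,b_4,c$. By (\ref{pluck}), our linear system contains the three functions
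$$c,\qquad a_3=\pm a_2c-a_1b_2,\qquad a_4=\pm a_1c-a_2b_4.$$
At a base point, we have $c=a_1b_2=a_2b_4=0$, and the differentials of these functions span the same space as $dc$, $d(a_1b_2)$, and $d(a_2b_4)$. If exactly $k$ of the coordinates $a_1,a_2,b_2,b_4$ are non-zero at the point, this space has dimension $k+1$. Being singular there thus imposes at least $k+1$ linear conditions on $X$. The base points of this kind form a set of dimension $k$, so a general $X$ is singular at none of them.
\end{proof}

\subsection{Intersection numbers}
We fix such an $X$ and use the same letters for the nine surfaces and their classes in $H^4(X,\Z)$.

\begin{lemm}\label{table}
The intersection numbers of these classes with each other and with $u$ and $v$ are invariant under the shift $i\mapsto i+1$, and are given by
$$\begin{array}{c|rrrr|rrrr|r|rr}
&P_1&P_2&P_3&P_4&R_1&R_2&R_3&R_4&\Sigma&u&v\\\hline
R_4&-2&0&0&-2&1&0&1&4&1&1&-1\\
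P_1&3&1&0&1&-2&0&0&-2&-1&0&1\\
R_1&-2&-2&0&0&4&1&0&1&1&1&-1\\
u&0&0&0&0&1&1&1&1&1&2&0\\
\Sigma&-1&-1&-1&-1&1&1&1&1&3&1&0
\end{array}$$
\end{lemm}

\begin{proof}
The bundle $\cU$ restricts to $\cO\oplus\cO(-1)$ on $P_i$, to $\Omega^1(1)$ on $R_i$, and to $\cO(-1,0)\oplus\cO(0,-1)$ on $\Sigma$. This gives the products with $u=c_2(\cU)$ and $v=h^2-2u$.

For a smooth surface $S\subset X$, we get from (\ref{chern})
$$S^2=c_2(N_{S/X})=(3h^2+u)\cdot S-c_1(S)\cdot(2h-c_1(S))-c_2(S).$$
This is $3+u\cdot S$ for a plane, and $7-0-4=3$ for $\Sigma$.

The lists of coordinates show that the scheme-theoretic intersection of two distinct surfaces among the nine is
\begin{itemize}
\item a reduced point for $(P_i,P_{i+1})$, $(R_i,R_{i+1})$, and $(R_i,\Sigma)$;
\item a line for $(P_i,R_{i-1})$, $(P_i,R_i)$, and $(P_i,\Sigma)$;
\item empty for all other pairs.
\end{itemize}
The product is 1 in the first case and 0 in the last. If $S\cap S'$ is a line $C$, the excess intersection formula (\cite{ful}, \S6.3) gives
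$$S\cdot S'=\deg(N_{C/X})-(C^2)_S-(C^2)_{S'}.$$
Since $\deg(N_{C/X})=2h\cdot C-2=0$, this is $-2$ for two planes and $-1$ for a plane and $\Sigma$.
\end{proof}

Set
$$y_i:=R_{i-1}+2P_i+R_i-u.$$
Combining the first four rows of the table and shifting indices, we find
\begin{equation}\label{yi}
y_i\cdot P_j=2\delta_{ij},\qquad y_i\cdot\Sigma=-1,\qquad y_i\cdot R_j=y_i\cdot u=y_i\cdot v=0.
\end{equation}
In particular, $y_i\cdot y_j=4\delta_{ij}$.

\subsection{Proof of Theorem \ref{thB}}
For $x\in H^4(X,\Z)$, the Gram determinant of $(u,v,x)$ is
$$d(x)=4x^2-2(x\cdot u)^2-2(x\cdot v)^2.$$
Let $x_0$ be one of the following four classes, whose invariants are read from Lemma \ref{table}:
$$\begin{array}{l|cccc|l}
x_0&x_0\cdot u&x_0\cdot v&x_0^2&d(x_0)&\text{divisor}\\\hline
\Sigma&1&0&3&10&\cD'_{10+8k}\\
\Sigma+P_1&1&1&4&12&\cD_{12+8k}\\
\Sigma+P_1+R_1&2&0&6&16&\cD_{16+8k}\\
\Sigma+P_1+R_1+P_2&2&1&5&10&\cD''_{10+8k}
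\end{array}$$
As $k$ runs through the non-negative integers, the last column lists all the divisors in the theorem. We fix $k$ and show that $\wp([X])$ lies on the divisor in the row of $x_0$.

By Gauss's theorem, every non-negative integer is a sum of three triangular numbers $m(m+1)/2$, with $m\ge0$ (\cite{ser}, Chapter IV, Appendix). The triangular numbers $0,1,3,6,10,\dots$ are the values of $n(2n+1)$ at $n=0,-1,1,-2,2,\dots$, so we may write
$$k=\sum_{i=1}^3n_i(2n_i+1),\qquad n_i\in\Z.$$
By (\ref{yi}), each $\eps_i:=x_0\cdot y_i$ is $\pm1$, and $\eps_4=-1$. Consider the algebraic class
$$x:=x_0+\sum_{i=1}^3\eps_in_iy_i.$$
It has the same products with $u$ and $v$ as $x_0$, and
$$x^2=x_0^2+\sum_{i=1}^3(2n_i+4n_i^2)=x_0^2+2k.$$
The lattice $K:=\langle u,v,x\rangle$ is therefore positive definite of rank 3 and discriminant $d(x_0)+8k$. It satisfies $K\cdot u=\Z$ in the first row and $K\cdot v=\Z$ in the last.

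It remains to check that $K$ is primitive. The homomorphism
$$H^4(X,\Z)\to\Z^3,\qquad z\mapsto(z\cdot\Sigma,\ z\cdot P_1,\ z\cdot y_4)$$
sends $u$, $v$, and $x$ to $(1,0,0)$, $(0,1,0)$, and $(*,*,-1)$. It restricts to an isomorphism on $K$, so $K$ is a direct summand of $H^4(X,\Z)$. \qed

\section{Summary and a question}\label{last}

By Theorem \ref{thA}, the image of $\wp$ is open in $\cD$. By Theorem \ref{thB}, it contains a point common to all the irreducible Noether--Lefschetz divisors of discriminant at least 10. Small deformations of the one fourfold (\ref{system}) therefore realize a non-empty open subset of each of them.

Besides $u$ and $v$, the lattices $K$ constructed above involve only the eight classes $\Sigma,P_1,R_1,P_2,y_1,\dots,y_4$. The intersection of all these divisors thus has dimension at least $20-8=12$ at $\wp([X])$. For cubic fourfolds, the analogous intersection has dimension at least 13 by \cite{yy}.

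\begin{ques}
What is the dimension of the intersection of all the irreducible Noether--Lefschetz divisors of discriminant at least $10$ in $\cD$?
\end{ques}

\end{document}
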